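\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}

\title{The missing perturbed Ramsey thresholds for cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider Ramsey properties of randomly perturbed graphs, that is, unions of a dense graph with the random graph $G_{n,p}$. Krivelevich, Sudakov and Tetali asked how large $p$ must be for every red/blue colouring of such a graph to contain a red $H_1$ or a blue $H_2$. Their work, together with that of Das and Treglown and of Powierski, answers this for every pair of cliques except $(K_t,K_4)$ with $t\geq 5$.

We settle these remaining pairs. The threshold is $n^{-1/\rho}$, where $\rho=\frac{t-1}{2}+\frac{s(s-1)}{t(2s-3)}$ and $s=\lceil t/2\rceil$. This lies strictly between the previous lower and upper bounds. More generally, when the dense graph has density in $(1-\frac1{k-1},1-\frac1k]$, we determine the threshold for $(K_t,K_\ell)$ throughout the open range $k+2\leq\ell\leq 2k$, provided $t\geq 2\ell-1$. Here the answer depends on the parity of $t$ and on off-diagonal Ramsey numbers.
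\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For graphs $G$, $H_1$ and $H_2$, the notation $G\to(H_1,H_2)$ means that every red/blue colouring of $E(G)$ contains a red copy of $H_1$ or a blue copy of $H_2$. Ramsey's theorem says that all large complete graphs have this property. Much is also known about when the binomial random graph $G_{n,p}$ has it. Our subject is a model that lies between these two.

\subsection{Ramsey properties of random graphs}

For integers $a\geq b\geq 2$ with $a\geq 3$, put
\[
\mu(a,b):=\begin{cases} a/2 & \text{if } b=2,\\[1mm] \dfrac{\binom a2}{a-2+\frac{2}{b+1}} & \text{if } b\geq 3.\end{cases}
\]
For $b\geq3$ this is the asymmetric $2$-density $m_2(K_a,K_b)$ of Kohayakawa and Kreuter~\cite{kk}. Note that $\mu(a,b)$ is strictly increasing in $b$ and that $\mu(a,a)=(a+1)/2$.

\begin{thm}[\cite{rr1,rr2,msss,mns}]\label{thm:kk}
Let $a\geq b\geq 3$. Then
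\[
\lim_{n\to\infty}\mathbb P[G_{n,p}\to(K_a,K_b)]=\begin{cases}0&\text{if } p=o(n^{-1/\mu(a,b)}),\\ 1&\text{if } p=\omega(n^{-1/\mu(a,b)}).\end{cases}
\]
\end{thm}

As usual, we call the two halves of such a result its \emph{$0$-statement} and its \emph{$1$-statement}. The case $a=b$ is due to R\"odl and Ruci\'nski~\cite{rr1,rr2}, and the $0$-statement for $a>b$ to Marciniszyn, Skokan, Sp\"ohel and Steger~\cite{msss}.

Theorem~\ref{thm:kk} is the clique case of the Kohayakawa--Kreuter conjecture. Mousset, Nenadov and Samotij~\cite{mns} proved the $1$-statement of that conjecture, and Hyde~\cite{h} reduced its $0$-statement to a deterministic problem. After further reductions in~\cite{bhh,ksw}, the proof was completed by Christoph, Martinsson, Steiner and Wigderson~\cite{cmsw}.

\subsection{Randomly perturbed graphs: the problem of Krivelevich, Sudakov and Tetali}

In the model of Bohman, Frieze and Martin~\cite{bfm}, random edges are added to an arbitrary dense graph. We say that an $n$-vertex graph is \emph{$d$-dense} if it has at least $d\binom n2$ edges, and we abbreviate `asymptotically almost surely' to a.a.s.

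\begin{define}
A function $\hat p=\hat p(n)$ is a \emph{perturbed Ramsey threshold} for $(H_1,H_2)$ at density $d$, written $p(n;H_1,H_2,d)=\hat p$, if the following hold.
\begin{itemize}
\item If $p=\omega(\hat p)$, then a.a.s.\ $G_n\cup G_{n,p}\to(H_1,H_2)$ for every sequence $(G_n)$ of $d$-dense $n$-vertex graphs.
\item If $p=o(\hat p)$, then a.a.s.\ $G_n\cup G_{n,p}\not\to(H_1,H_2)$ for some such sequence.
\end{itemize}
\end{define}

Krivelevich, Sudakov and Tetali~\cite{kst} found this threshold for $(K_t,K_3)$ in 2006, and asked about other pairs. For cliques, the state of their problem is as follows.

\begin{thm}\label{thm:known}
Let $0<d<1/2$.
\begin{enumerate}[(i)]
\item \textnormal{\cite{kst}} For $t\geq3$, we have $p(n;K_t,K_3,d)=n^{-2/(t-1)}$.
\item \textnormal{\cite{dt}} For $t\geq\ell\geq5$, we have $p(n;K_t,K_\ell,d)=n^{-1/\mu(t,\lceil\ell/2\rceil)}$.
\item \textnormal{\cite{dt,p}} We have $p(n;K_4,K_4,d)=n^{-1/2}$.
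\item \textnormal{\cite{dt}} For $t\geq5$, we have $n^{-2t/(t(t-1)+\lceil t/2\rceil)}\leq p(n;K_t,K_4,d)\leq n^{-2/t}$.
\end{enumerate}
\end{thm}

So the pairs $(K_t,K_4)$ with $t\geq 5$ are the only ones left. The same gap appears at every higher density. Let $k\geq2$ be such that $1-\frac1{k-1}<d\leq1-\frac1k$. Das and Treglown~\cite{dt} determined the exponent of $p(n;K_t,K_\ell,d)$ for $t\geq\ell\geq2k+1$. For $k+2\leq\ell\leq2k$ they proved the upper bound $n^{-2/t}$ and a lower bound that does not match it. The analogous problem for vertex colourings is treated in~\cite{dmt,cfh}.

\subsection{The pairs $(K_t,K_4)$}

Our first result completes Theorem~\ref{thm:known}.

\begin{thm}\label{thm:k4}
Let $t\geq5$, $s:=\lceil t/2\rceil$ and $0<d\leq1/2$. Then
\[
p(n;K_t,K_4,d)=n^{-1/\rho},\qquad\text{where}\quad \rho=\frac{t-1}2+\frac{s(s-1)}{t(2s-3)}.
\]
\end{thm}

Neither bound in Theorem~\ref{thm:known}(iv) is tight for any $t\geq5$. For example, when $t=5$ those bounds are $n^{-10/23}$ and $n^{-2/5}$, while the threshold is $n^{-5/12}$.

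\subsection{Higher densities}

Theorem~\ref{thm:k4} is a special case of a result for all densities, which we state using the following finite objects.

\begin{define}\label{def:template}
A \emph{$(k,t)$-template} is a graph $\Gamma$ on $[k]$, with each vertex labelled \emph{strong} or \emph{weak}, such that:
\begin{enumerate}[(T1)]
\item the strong vertices induce a triangle-free graph and the weak vertices form an independent set;
\item if $t$ is even, the neighbourhood of each weak vertex induces a bipartite graph; if $t$ is odd, each weak vertex is isolated.
\end{enumerate}
Let $\alpha_w(\Gamma)$ be the largest weight of an independent set of $\Gamma$ when strong vertices have weight $w$ and weak vertices have weight $1$. For $k+2\leq\ell\leq2k$, let $w(k,\ell,t)$ be the largest integer $w\geq1$ such that some $(k,t)$-template has $\alpha_w(\Gamma)<\ell-k$. If there is no such integer, let $w(k,\ell,t):=0$.
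\end{define}

A template without strong vertices has no edges, so it has $\alpha_w=k\geq\ell-k$. Any other template has $\alpha_w\geq w$. Hence
\begin{equation}\label{eq:wbound}
w(k,\ell,t)\leq\ell-k-1.
\end{equation}

\begin{thm}\label{thm:main}
Let $k\geq2$, $k+2\leq\ell\leq2k$ and $1-\frac1{k-1}<d\leq1-\frac1k$. Suppose that $t\geq2\ell-1$, or that $k=2$ and $t\geq5$. Then, with $w:=w(k,\ell,t)$,
\[
p(n;K_t,K_\ell,d)=n^{-1/\rho},\qquad\text{where}\quad\rho=\frac{t-1}2+\frac{\mu(\lceil t/2\rceil,w+2)}{t}.
\]
\end{thm}

Two adjacent strong vertices show that $w(2,4,t)=1$, so Theorem~\ref{thm:k4} follows. Here are some further cases, each of which can be read off from Definition~\ref{def:template}.
\begin{itemize}
\item If $\ell=k+2$ and $k\geq3$, then $w=0$, except that $w=1$ when $k=3$ and $t$ is even.
\item If $\ell=2k$ and $t$ is even, then $w=k-1$. The template is a star with a strong centre and weak leaves.
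\item If $t$ is odd, then $w=0$ if and only if $k\geq R(3,\ell-k)$.
\end{itemize}
By the last of these, an explicit formula for the threshold would determine the Ramsey numbers $R(3,m)$.

\section{Overview of the proof of Theorem~\ref{thm:main}}\label{sec:overview}

This section is informal, and nothing later depends on it. Write $s:=\lceil t/2\rceil$ and, for a graph $F$, let $\lambda(F):=v(F)-e(F)/\rho$. When $p=n^{-1/\rho}$, the expected number of copies of $F$ in $G_{n,p}$ has order $n^{\lambda(F)}$.

\subsection{Where the threshold comes from}

Take $\ell=4$, and let the dense graph be complete bipartite. In the relevant range of $p$, each side contains about $N$ copies of $K_t$, where $N=o(n)$. Each of these needs a blue edge. Put one end of each such edge into a set $X$, colour the pairs between the two sets $X$ red, and colour all other crossing pairs blue.

This colouring succeeds if each $X$ has no red $K_s$ and no blue triangle. Now $X$ behaves like $G_{N,p}$, so Theorem~\ref{thm:kk} suggests that we can continue until $p=N^{-1/\mu(s,3)}$. Solving for $p$ gives $n^{-1/\rho}$.

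The same value can be described through the `flowers' of Hyde~\cite{h}. For the pair $(K_s,K_b)$, a flower is a copy of $K_b$ attached along an edge, with a copy of $K_s$ on each of its other edges. Attaching it adds $\mu(s,b)$ edges for every new vertex. Now also hang a copy of $K_t$ from every new vertex. The ratio becomes $(\binom t2+\mu(s,b))/t$. So for $b=w+2\geq3$, our $\rho$ is exactly the density at which attaching a decorated flower leaves $\lambda$ unchanged.

\subsection{Proof sketch}

For the $0$-statement we use the growth method of~\cite{h,msss}. If a greedy procedure gets stuck, we grow a witness one clique at a time. A step without overlaps does not raise the exponent of the expected number of witnesses, and a step with an overlap lowers it by a constant. This controls how copies of $K_t$ intersect (Lemma~\ref{lem:clusters}), and it lets us choose \emph{both} ends of the blue edges so as to avoid cliques (Lemma~\ref{lem:pairs}). A template then prescribes the colours between the parts of a complete $k$-partite graph.

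For the $1$-statement we show that every good colouring contains a template. The main tool is Lemma~\ref{lem:rich}. It provides a random monochromatic clique that falls inside any given linear-sized set with probability bounded away from zero. Proving this requires a count of flowers. We apply the lemma at both scales, $n$ and $N$, and find a bounded configuration from which a template can be read off.

\subsection{Relation to earlier work}

The idea of colouring red between small sets that meet all copies of $K_t$ is from Das and Treglown~\cite{dt}, who chose those sets using Kreuter's vertex-Ramsey theorem~\cite{kreuter}. Lemma~\ref{lem:pairs} is a relative of the $0$-statement of that theorem. What is new in our construction is the second Ramsey colouring inside these sets and the use of both ends of a blue edge.

The proof of Lemma~\ref{lem:rich} adapts the container argument of Gugelmann, Nenadov, Person, \v Skori\'c, Steger and Thomas~\cite{gnpsst}, which builds on~\cite{ns}. In particular, we borrow their use of isolated copies. Other robust forms of Theorem~\ref{thm:kk} appear in~\cite{dt}.

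\section{Organisation of paper}

Section~\ref{sec:notation} fixes notation and lists the results we quote. The $0$-statement of Theorem~\ref{thm:main} is proved in Section~\ref{sec:zero}. In Section~\ref{sec:one} we deduce the $1$-statement from Lemma~\ref{lem:rich}, whose proof is given in Section~\ref{sec:rich}. Section~\ref{sec:conclusion} describes what remains open.

\section{Notation, density measures and useful results}\label{sec:notation}

From now on, $k$, $\ell$, $t$, $d$, $w$ and $\rho$ are as in Theorem~\ref{thm:main}, and
\[
s:=\lceil t/2\rceil,\qquad h:=\ell-k,\qquad g:=\mu(s,w+2),\qquad \gamma:=g/\rho.
\]
Either $s\geq\ell\geq h+2$, or else $k=2$, $t\in\{5,6\}$, $s=3$ and $g=2$. In both cases \eqref{eq:wbound} gives $w+2\leq s$, so $g$ is defined.

A colouring is \emph{good} if it has no red $K_t$ and no blue $K_\ell$. Recall that $\lambda(F)=v(F)-e(F)/\rho$, so that
\begin{equation}\label{eq:modular}
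\lambda(F\cup F')=\lambda(F)+\lambda(F')-\lambda(F\cap F').
\end{equation}

\begin{fact}\label{fact:numbers}
The following hold.
\begin{enumerate}[(i)]
\item $\max\{s,\ell\}/2\leq g\leq(s+1)/2$.
\item $\lambda(K_t)=\gamma\leq5/6$, and $\lambda(K_j)>\gamma$ for $1\leq j<t$.
\item If $t\geq6$, then $\gamma<3/4$ and $\lambda(K_j)>2\gamma$ for $2\leq j<t$.
\end{enumerate}
\end{fact}

\begin{proof}
Part (i) follows from $\mu(s,2)\leq g\leq\mu(s,s)$ and the two cases above.

Since $t\rho=\binom t2+g$, we have $\lambda(K_t)=\gamma=tg/(\binom t2+g)$. This equals $5/6$ when $t=5$ and $12/17$ when $t=6$. For $t\geq7$, we have $g\leq(t+3)/4$, and so
\[
\gamma\leq\frac{t^2+3t}{2t^2-t+3}<\frac34.
\]
The function $j\mapsto\lambda(K_j)$ is concave and $\lambda(K_1)=1>\gamma$, which gives (ii). For $t\geq6$, we have $\lambda(K_2)=2-1/\rho>3/2>2\gamma$ and $\lambda(K_{t-1})=\gamma+1-2\gamma/t>2\gamma$. Concavity now gives (iii).
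\end{proof}

Besides the $0$-statement of Theorem~\ref{thm:kk}, we quote the following results. The first two can be found in~\cite{jlr}.

\emph{Harris's inequality} says that, in a product space, an increasing event and a decreasing event are negatively correlated.

For \emph{Janson's inequality}, let $Z$ count the members of a fixed family of graphs that appear in $G_{N,p}$. Let $\Delta$ be the expected number of ordered pairs of distinct members that share an edge and both appear. Then
\[
\mathbb P[Z\leq\mathbb EZ/2]\leq\exp\left(-\frac{(\mathbb EZ)^2}{8(\mathbb EZ+\Delta)}\right).
\]

\begin{thm}[Erd\H os and Simonovits~\cite{es}]\label{thm:supersat}
For every graph $F$ of chromatic number $k$ and every $d>1-\frac1{k-1}$, there is $\delta>0$ such that, for large $n$, every $d$-dense $n$-vertex graph contains at least $\delta n^{v(F)}$ copies of $F$.
\end{thm}

\begin{thm}[R\"odl and Ruci\'nski~\cite{rr2}]\label{thm:count}
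For every $a\geq3$ there are $C,\beta>0$ such that the following holds for large $N$ and $p\geq CN^{-2/(a+1)}$. With probability at least $1-\exp(-\beta N^2p)$, every red/blue colouring of $G_{N,p}$ contains at least $\beta N^ap^{\binom a2}$ monochromatic copies of $K_a$.
\end{thm}

\begin{thm}[Container theorem~\cite{bms,st}]\label{thm:containers}
For all $b\geq3$ and $\delta>0$ there is $D$ such that, for $N\geq D$, there is a map $f$ from graphs on $[N]$ to graphs on $[N]$ with the following property.Every $K_b$-free graph $B$ on $[N]$ has a subgraph $T$ with at most $DN^{2-2/(b+1)}$ edges such that $B\subseteq f(T)$ and $f(T)$ contains at most $\delta N^b$ copies of $K_b$.
\end{thm}

\section{The $0$-statement}\label{sec:zero}

Throughout this section, $p=o(n^{-1/\rho})$ and $N:=\lceil n^\gamma\rceil$. In particular,
\begin{equation}\label{eq:pN}
p=o(N^{-1/g}).
\end{equation}

\subsection{How copies of $K_t$ overlap}

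Let $U$ be the union of all copies of $K_t$ in $G_{n,p}$. A \emph{cluster} is the set of copies lying in one component of $U$. We call a cluster \emph{tree-like} if it can be ordered so that each copy after the first meets the union of the earlier copies in exactly one vertex.

\begin{lem}\label{lem:clusters}
A.a.s.\ $G_{n,p}$ has at most $N$ copies of $K_t$, and the following hold.
\begin{enumerate}[(i)]
\item Every cluster is tree-like or consists of exactly two copies sharing an edge.
\item If $t\geq6$, then every copy of $K_t$ has four vertices that lie in no other copy.
\end{enumerate}
\end{lem}

\begin{proof}
The expected number of copies of $K_t$ is $o(N)$. Also, a fixed graph $F$ with at least one edge and $\lambda(F)\leq0$ has $o(1)$ copies in expectation. By Markov's inequality, we may therefore assume that there are at most $N$ copies of $K_t$, and that every union $F$ of at most six of them has $\lambda(F)>0$.

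Suppose that two copies share $j\geq2$ vertices, and let $F$ be their union. Then $\lambda(F)=2\gamma-\lambda(K_j)$, so Fact~\ref{fact:numbers}(iii) forces $t=5$. In this case $\lambda(K_2),\lambda(K_3),\lambda(K_4)\geq3/2$, and hence $\lambda(F)\leq1/6$.

Suppose that a third copy $Q$ meets $F$. Every clique in $F$ lies in one of the first two copies, so $F\cap Q$ is a proper subgraph of $K_5$ with at least one vertex. Every such graph has $\lambda\geq1$. By \eqref{eq:modular}, $\lambda(F\cup Q)\leq1/6+5/6-1=0$, a contradiction. So the two copies form a whole cluster.

Now consider a cluster in which any two copies share at most one vertex. Grow it from a single copy, each time adding a copy that meets the current union $F$. The new copy shares no edge with $F$, so if it meets $F$ in $j$ vertices then $\lambda$ changes by $\gamma-j$.

We start from $\lambda=\gamma\leq5/6$, and every step lowers $\lambda$ by at least $1/6$. A step with $j\geq2$ makes $\lambda$ negative. Hence the cluster has at most five copies and every step has $j=1$, which proves (i).

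If $t\geq6$, then all clusters are tree-like. Four copies would give $\lambda=4\gamma-3<0$, so each cluster has at most three copies. Each copy therefore has at least $t-2\geq4$ vertices in no other copy.
\end{proof}

\subsection{A growth argument}

The next lemma will let us choose the ends of the blue edges.

\begin{lem}\label{lem:pairs}
Let $a\geq3$ and $q=o(N^{-2/a})$. Take $N$ disjoint pairs of vertices, and join any two vertices from different pairs with probability $q$, independently. Then a.a.s.\ we can select one vertex from each pair so that the selected vertices span no $K_a$.
\end{lem}

\begin{proof}
Proceed greedily. While some remaining vertex lies in no $K_a$ among the remaining vertices, select it and remove its pair. If every pair is removed, the selection spans no $K_a$: the first selected vertex of such a clique would not have been eligible.

Otherwise we get stuck on a non-empty set $\mathcal P$ of pairs, each vertex of which lies in a $K_a$ within $\bigcup\mathcal P$. In this case we grow a witness. Fix an order on the vertices, and let $F_0$ be a pair from $\mathcal P$, regarded as a graph with no edges. Given $F_i$, let $u$ be its first isolated vertex, and choose a copy of $K_a$ through $u$ within $\bigcup\mathcal P$. Form $F_{i+1}$ by adding the edges of this copy and all the pairs that it meets.

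Call the step \emph{non-degenerate} if the copy meets $F_i$ only in $u$, and \emph{degenerate} otherwise. We stop after the first degenerate step. After $i$ non-degenerate steps, $F_i$ consists of $1+(a-1)i$ pairs and has $2+(a-2)i$ isolated vertices. So $u$ always exists, and a degenerate step eventually occurs. The first step is non-degenerate.

We now bound the expected number of witnesses. There are $N$ choices for $F_0$. A non-degenerate step uses $a-1$ new vertices and $\binom a2$ new edges, so it contributes a factor of at most
\[
\xi:=(2N)^{a-1}q^{\binom a2}=o(1).
\]
Suppose the degenerate step follows $i$ non-degenerate ones, and its clique has $b$ vertices in $F_i$, where $2\leq b\leq a$. Since $u$ is isolated in $F_i$, every edge of the clique is new, except possibly those among the other $b-1$ old vertices. This step and the choice of $F_0$ together contribute at most
\[
N(2+2ai)^{b-1}(2N)^{a-b}q^{\binom a2-\binom{b-1}2}=O\big(i^a\,N^{(b-2)(b-1-a)/a}\big)=O(i^a).
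\]
The probability of getting stuck is therefore at most $\sum_{i\geq1}O(i^a)\xi^i=o(1)$.
\end{proof}

\subsection{Colouring a single part}

\begin{lem}\label{lem:part}
A.a.s.\ $G_{n,p}$ satisfies the following.
\begin{enumerate}[(a)]
\item If $w\geq1$, there are a vertex set $X$ and a colouring with no red $K_t$ and no blue $K_{w+2}$, such that every blue edge meets $X$ and $X$ contains no red $K_s$.
\item If $t\geq6$, there are disjoint vertex sets $X,Y$ and a colouring with no red $K_t$, such that every blue edge joins $X$ to $Y$ and neither set contains $K_a$. Here $a:=s$ if $w=0$, and $a:=s+1$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
Condition on the set of copies of $K_t$, and suppose that it satisfies Lemma~\ref{lem:clusters}. The pairs outside $U$ are then independent $p$-random edges conditioned on a decreasing event, namely that there is no further copy of $K_t$. By Harris's inequality, this conditioning does not raise the probability of any increasing event that depends only on those pairs.

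(a) We first choose $X$ and some blue edges of $U$, one cluster at a time. In a cluster of two copies sharing an edge $xz$, put $x$ in $X$ and colour $xz$ blue.

In a tree-like cluster, go through the copies in order, and call a vertex of the current copy \emph{new} if it lies in no earlier copy. If the current copy already has a vertex $x\in X$, join $x$ in blue to a new vertex. Otherwise, colour an edge between two new vertices blue and put one of its ends in $X$.

Every copy of $K_t$ now has a blue edge and exactly one vertex in $X$. So $|X|\leq N$ and $X$ spans no edge of $U$. Moreover, each blue edge meets $X$, and each vertex outside $X$ lies in at most one blue edge.

The set $X$ is determined by the conditioning, and $G_{n,p}[X]\to(K_s,K_{w+2})$ is an increasing event on the pairs outside $U$. Its conditional probability is thus at most $\mathbb P[G_{N,p}\to(K_s,K_{w+2})]$, which is $o(1)$ by \eqref{eq:pN} and Theorem~\ref{thm:kk}. So a.a.s.\ we can colour the edges inside $X$ with no red $K_s$ and no blue $K_{w+2}$. Colour all remaining edges red. Every blue clique on at least three vertices lies in $X$, so (a) holds.

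(b) In each copy $Q$ of $K_t$, fix two disjoint pairs $P_Q$ and $P'_Q$ of vertices that lie in no other copy. No edge of $U$ joins $P_Q$ to $P_{Q'}$ when $Q\neq Q'$. We have $g\leq a/2$, so $p=o(N^{-2/a})$ by \eqref{eq:pN}.

The failure of the conclusion of Lemma~\ref{lem:pairs} is an increasing event. So a.a.s.\ we can select $x_Q\in P_Q$ for every $Q$ such that the set $X$ of selected vertices spans no $K_a$. In the same way, select $y_Q\in P'_Q$ to form $Y$. Colour the edges $x_Qy_Q$ blue and all other edges red.
\end{proof}

\subsection{Proof of the $0$-statement}

Let $G_n$ be the balanced complete $k$-partite graph on $n$ vertices, which is $d$-dense. Assume that $G_{n,p}$ satisfies Lemma~\ref{lem:part}. By restriction, each part has the colourings described there, and we denote the corresponding sets in part $i$ by $X_i$ and $Y_i$.

\medskip\noindent\textbf{Case 1: $w=0$.} Here $k\geq3$, so $t\geq9$. Colour every part using (b). For $i<j$, colour all edges between $X_i$ and $Y_j$ red. Colour all other crossing edges blue.

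A blue clique has at most two vertices in each part. If it has two vertices in part $i$, then it meets both $X_i$ and $Y_i$, and so this happens for at most one $i$. The clique therefore has at most $k+1<\ell$ vertices.

There is no red $K_t$ inside a part. Every red crossing edge joins $\bigcup X_i$ to $\bigcup Y_i$, so a red clique meets at most two parts. If it meets parts $i<j$, then it lies in $X_i\cup Y_j$ and has at most $2(s-1)<t$ vertices.

\medskip\noindent\textbf{Case 2: $w\geq1$.} Fix a template $\Gamma$ with $\alpha_w(\Gamma)<h$. When $k=2$, we take two adjacent strong vertices, so weak vertices occur only if $t\geq9$. Colour the strong parts using (a) and the weak parts using (b).

For each weak $i$, partition its neighbourhood in $\Gamma$ into independent sets $A_i$ and $B_i$. Colour red all edges between
\begin{itemize}
\item $X_i$ and $X_j$, when $i$ and $j$ are strong and adjacent in $\Gamma$;
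\item $X_i$ and $X_j$, when $i$ is weak and $j\in A_i$;
\item $Y_i$ and $X_j$, when $i$ is weak and $j\in B_i$.
\end{itemize}
Colour all other crossing edges blue.

Consider a blue clique, and let $I$ be the set of parts in which it has at least two vertices. If $i\in I$ is strong, the clique meets $X_i$ and has at most $w+1$ vertices in part $i$. If $i\in I$ is weak, it has exactly two vertices in part $i$, one in $X_i$ and one in $Y_i$. It follows that $I$ is independent in $\Gamma$, and that the clique has at most $k+\alpha_w(\Gamma)<\ell$ vertices.

Now consider a red clique meeting at least two parts. These parts are pairwise adjacent in $\Gamma$. Suppose there are three of them. By (T1), exactly one of the three is weak, say $i$. As $X_i$ and $Y_i$ are disjoint, the other two lie both in $A_i$ or both in $B_i$. This is impossible, since they are adjacent.

So the red clique meets exactly two parts. If both are strong, it has at most $2(s-1)<t$ vertices. Otherwise $t$ is even by (T2), and it has at most $s+(s-1)<t$ vertices.

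\medskip
In both cases the colouring is good, which proves the $0$-statement.\qed

\section{The $1$-statement}\label{sec:one}

\begin{define}
A red/blue coloured graph on a vertex set $\Sigma$ is \emph{$(a,b,\varepsilon,c)$-rich} if there is a random set $T\subseteq\Sigma$ such that
\begin{itemize}
\item $T$ always contains a red $K_a$ or a blue $K_b$, and
\item $\mathbb P[T\subseteq W]\geq c$ for every $W\subseteq\Sigma$ with $|W|\geq\varepsilon|\Sigma|$.
\end{itemize}
\end{define}

\begin{lem}\label{lem:rich}
Let $a\geq b\geq2$ with $a\geq3$, and let $\varepsilon,\eta>0$. There are $C,c>0$ such that the following holds for large $N$ and all $p\geq CN^{-1/\mu(a,b)}$. With probability at least $1-\eta$, every red/blue colouring of $G_{N,p}$ is $(a,b,\varepsilon,c)$-rich.
\end{lem}

Of course, the lemma also holds with the two colours exchanged. Its proof is in Section~\ref{sec:rich}.

Let $p=\omega(n^{-1/\rho})$, let $G$ be a $d$-dense graph on $V:=[n]$, and fix $\eta>0$. For large $n$, we may couple $G_{n,p}$ so that it contains $G_1\cup G_2$, where $G_1\sim G_{n,n^{-1/\rho}}$ and $G_2\sim G_{n,p/2}$ are independent. We show that $G\cup G_1\cup G_2$ has a good colouring with probability at most $8k\eta+o(1)$. Since $\eta$ is arbitrary, this proves the $1$-statement.

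\subsection{The first round}

The graph $G_1$ has $(1+o(1))n^\gamma/t!$ copies of $K_t$ in expectation. By Fact~\ref{fact:numbers}(ii), the expected number of pairs of distinct intersecting copies is
\[
O\Big(\sum_{1\leq j<t}n^{2\gamma-\lambda(K_j)}\Big)=o(n^\gamma).
\]
By the inequalities of Chebyshev and Markov, a.a.s.\ $G_1$ contains $N:=\lfloor n^\gamma/(2\cdot t!)\rfloor$ vertex-disjoint copies of $K_t$.

Choose such a family $\mathcal Q$ uniformly at random, ordering both its members and their vertices at random. By symmetry, $\mathcal Q$ is a uniformly random sequence of $N$ disjoint $t$-tuples of distinct vertices. Let $S$ be the set of vertices that it covers.

Call $(v_1,Q_1,\dots,v_k,Q_k)\in(V\times V^t)^k$ \emph{complete} if, whenever $i\neq j$, every vertex of $\{v_i\}\cup Q_i$ is adjacent in $G$ to every vertex of $\{v_j\}\cup Q_j$. Apply Theorem~\ref{thm:supersat} to the complete $k$-partite graph with parts of size $t+1$. It shows that at least a $2\delta$ proportion of all tuples are complete, where $\delta=\delta(k,t,d)>0$.

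Any $2k$ members of $\mathcal Q$ with distinct indices have a joint distribution within total variation distance $o(1)$ of that of $2k$ independent uniform elements of $V^t$. So the proportion of complete tuples in $(V\times\mathcal Q)^k$ has mean at least $2\delta-o(1)$ and variance $o(1)$. It is therefore a.a.s.\ at least $\delta$. Fix $G_1$ and $\mathcal Q$ with this property.

\subsection{The second round}

Since $|S|=\Theta(n^{g/\rho})$, we have $p=\omega(|S|^{-1/g})$. We apply Lemma~\ref{lem:rich} to $G_2$ and to $G_2[S]$ with the following targets.

\begin{enumerate}[(R1)]
\item In $G_2$: a red $K_{t-2}$ or a blue $K_\ell$. If $t\geq6$, then $t-2\geq\ell$ and $\mu(t-2,\ell)\leq(t-1)/2<\rho$. If $t=5$, we exchange the colours and use $\mu(4,3)=12/5=\rho$.
\item In $G_2[S]$: a red $K_2$ or a blue $K_\ell$. We exchange the colours and use $\mu(\ell,2)=\ell/2\leq g$.
\item In $G_2[S]$, when $s\geq4$: a monochromatic $K_{s-1}$. Here $\mu(s-1,s-1)=s/2\leq g$.
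\item In $G_2[S]$: a red $K_s$ or a blue $K_{w+2}$. Here $\mu(s,w+2)=g$.
\end{enumerate}

Let $\varepsilon_0:=2^{-9k^2}\delta$. For $i=1,\dots,2k$ in turn, let $c_i\in(0,1]$ be a constant that Lemma~\ref{lem:rich} provides for all of these targets, with parameters $\varepsilon=\varepsilon_{i-1}/(2t)$ and $\eta$. Then set $\varepsilon_i:=c_i^6\varepsilon_{i-1}/2$.

These constants do not depend on $n$ or $p$. So for large $n$, all of these at most $8k$ applications of Lemma~\ref{lem:rich} succeed with probability at least $1-8k\eta$. We assume that they do, and suppose for a contradiction that $G\cup G_1\cup G_2$ has a good colouring.

\subsection{A homogeneous configuration}

Each $Q\in\mathcal Q$ contains a blue edge, since there is no red $K_t$. Fix one and call it $x_Qy_Q$.

The \emph{pattern} of a complete tuple $(v_1,Q_1,\dots,v_k,Q_k)$ records, for all $i\neq j$, the colours of the nine edges between $(v_i,x_{Q_i},y_{Q_i})$ and $(v_j,x_{Q_j},y_{Q_j})$. By the pigeonhole principle, there is a set $\mathcal H\subseteq(V\times\mathcal Q)^k$ of density at least $\varepsilon_0$ consisting of complete tuples with the same pattern.

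\begin{claim}\label{claim:blowup}
There are sets $V_i\subseteq V$ and $\mathcal Q_i\subseteq\mathcal Q$, for $i\in[k]$, with $\prod_i(V_i\times\mathcal Q_i)\subseteq\mathcal H$ and the following properties. Each $V_i$ contains a red $K_{t-2}$. Each of the sets $X_i:=\{x_Q:Q\in\mathcal Q_i\}$ and $Y_i:=\{y_Q:Q\in\mathcal Q_i\}$ contains
\begin{enumerate}[(a)]
\item a red edge;
\item a red $K_{s-1}$ or a blue $K_{h+1}$; and
\item a red $K_s$ or a blue $K_{w+2}$.
\end{enumerate}
\end{claim}

\begin{proof}
There is no blue $K_\ell$, so (R1) supplies sets containing a red $K_{t-2}$, and (R2) supplies sets satisfying (a). If $s=3$, then (b) follows from (a). If $s\geq4$, then $s-1\geq h+1$, so (R3) supplies sets satisfying (b). Finally, (R4) supplies sets satisfying (c).

Write $(V\times\mathcal Q)^k=\Sigma_1\times\dots\times\Sigma_{2k}$ and let $\mathcal H_0:=\mathcal H$. We construct, for $i=1,\dots,2k$ in turn, a set $T_i\subseteq\Sigma_i$ with the properties required of that coordinate and a set $\mathcal H_i\subseteq\prod_{j>i}\Sigma_j$ of density at least $\varepsilon_i$, such that $T_i\times\mathcal H_i\subseteq\mathcal H_{i-1}$. The empty product consists of one point, so at the end we have $\prod_iT_i\subseteq\mathcal H$.

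For $z\in\prod_{j>i}\Sigma_j$, let $W_z:=\{\sigma\in\Sigma_i:(\sigma,z)\in\mathcal H_{i-1}\}$. Call $z$ \emph{large} if $|W_z|\geq\varepsilon_{i-1}|\Sigma_i|/2$. At least an $\varepsilon_{i-1}/2$ proportion of all $z$ are large.

If $\Sigma_i=V$, let $T_i$ be the random set given by (R1). For each large $z$, we have $T_i\subseteq W_z$ with probability at least $c_i$. By averaging, there is an outcome for which $T_i\subseteq W_z$ holds for at least an $\varepsilon_i$ proportion of all $z$. Let $\mathcal H_i$ be the set of these $z$.

If $\Sigma_i=\mathcal Q$, let $A\subseteq S$ be the union of independent random sets given by (R2), (R4) and, when $s\geq4$, (R3). Let $B$ be an independent copy of $A$. For large $z$, both $\{x_Q:Q\in W_z\}$ and $\{y_Q:Q\in W_z\}$ have density at least $\varepsilon_{i-1}/(2t)$ in $S$. So with probability at least $c_i^6$,
\begin{equation}\label{eq:AB}
A\subseteq\{x_Q:Q\in W_z\}\quad\text{and}\quad B\subseteq\{y_Q:Q\in W_z\}.
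\end{equation}
Fix an outcome for which \eqref{eq:AB} holds for at least an $\varepsilon_i$ proportion of all $z$, and let $\mathcal H_i$ be the set of these $z$. Put $T_i:=\{Q:x_Q\in A\text{ or }y_Q\in B\}$. The members of $\mathcal Q$ are disjoint, so $T_i\subseteq W_z$ for every $z\in\mathcal H_i$. Moreover, the sets $\{x_Q:Q\in T_i\}\supseteq A$ and $\{y_Q:Q\in T_i\}\supseteq B$ satisfy (a)--(c).
\end{proof}

\subsection{Reading off a template}

We call $V_i$, $X_i$ and $Y_i$ the \emph{classes of part $i$}, and we call $X_i$ and $Y_i$ its \emph{poles}. All tuples in $\mathcal H$ are complete and have the same pattern. So any two classes from different parts are disjoint and completely joined in a single colour. If that colour is red, we say that they are \emph{red-joined}.

Every class contains a red edge, and every $V_i$ contains a red $K_{t-2}$. Hence no $V_i$ is red-joined to any class. This has the following consequence.

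\begin{quote}
($*$) Let $I\subseteq[k]$. For each $i\in I$, let $B_i$ be a blue clique in $X_i\cup Y_i$, and suppose that all edges between different $B_i$ are blue. Then $\sum_{i\in I}(|B_i|-1)<h$.
\end{quote}

Indeed, adding one vertex of $V_j$ for each $j\notin I$ gives a blue clique on $k+\sum_{i\in I}(|B_i|-1)$ vertices, and this number is less than $\ell$.

By ($*$), no pole contains a blue $K_{h+1}$. So by Claim~\ref{claim:blowup}(b), every pole contains a red $K_{s-1}$. Since $3(s-1)\geq2s\geq t$, it follows that
\begin{equation}\label{eq:notriangle}
\text{no three poles from different parts are pairwise red-joined.}
\end{equation}

Call part $i$ \emph{strong} if one of its poles contains a blue $K_{w+2}$, and in that case let $Z_i$ be such a pole. Otherwise call part $i$ \emph{weak}. By Claim~\ref{claim:blowup}(c), both poles of a weak part contain a red $K_s$. As $2s\geq t$, poles of two weak parts are never red-joined. If $t$ is odd, then $s+(s-1)=t$, so a pole of a weak part is not red-joined to any pole.

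Define a graph $\Gamma$ on $[k]$ as follows.
\begin{itemize}
\item Strong parts $i$ and $j$ are adjacent if $Z_i$ and $Z_j$ are red-joined.
\item A weak part $i$ and a strong part $j$ are adjacent if $Z_j$ is red-joined to $X_i$ or to $Y_i$.
\item Weak parts are not adjacent to each other.
\end{itemize}
By \eqref{eq:notriangle}, the strong vertices induce a triangle-free graph, and the neighbourhood of each weak vertex is the union of two independent sets. If $t$ is odd, then the weak vertices are isolated. So $\Gamma$ is a $(k,t)$-template.

Let $I$ be an independent set of $\Gamma$. For strong $i\in I$, let $B_i$ be a blue $K_{w+2}$ in $Z_i$. For weak $i\in I$, let $B_i$ be the blue edge $x_Qy_Q$ for some $Q\in\mathcal Q_i$. All edges between different $B_i$ are blue. Also, $|B_i|-1$ equals $w+1$ for strong $i$ and $1$ for weak $i$.

Thus ($*$) gives $\alpha_{w+1}(\Gamma)<h$, which contradicts the definition of $w=w(k,\ell,t)$. Subject to Lemma~\ref{lem:rich}, this proves the $1$-statement, and with it Theorem~\ref{thm:main}.\qed

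\section{Proof of Lemma~\ref{lem:rich}}\label{sec:rich}

Write $\mu:=\mu(a,b)$. The conclusion is preserved when edges are added, so we may assume that $p=CN^{-1/\mu}$, where $C$ is a large constant. Let $M:=N^ap^{\binom a2}$, and call $W\subseteq[N]$ \emph{large} if $|W|\geq\varepsilon N$.

For each colouring we will find a family $\mathcal F$ of vertex sets, each containing a red $K_a$ or a blue $K_b$, such that
\begin{equation}\label{eq:goal}
|\mathcal F|\leq KM\qquad\text{and}\qquad\text{every large $W$ contains at least $\delta'M$ members of $\mathcal F$}.
\end{equation}
Here $K,\delta'>0$ are constants depending only on $a$, $b$, $\varepsilon$, $\eta$ and $C$. A uniformly random member of $\mathcal F$ then shows that the colouring is rich, with $c=\delta'/K$.

By Markov's inequality, with probability at least $1-\eta/4$ there are at most $4M/\eta$ copies of $K_a$ in $G_{N,p}$. We assume this from now on.

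\medskip\noindent\textbf{Case 1: $a=b$.} Let $\mathcal F$ consist of the monochromatic copies of $K_a$. For $C$ large, Theorem~\ref{thm:count} applies to every large $W$, with failure probability $\exp(-\Omega(N^2p))$. Since $N^2p\geq N^{3/2}$, a union bound over the at most $2^N$ sets $W$ gives \eqref{eq:goal} a.a.s.

\medskip
In the remaining cases $a>b$. Put $\tau:=N$ if $b=2$, and $\tau:=N^{2-2/(b+1)}$ if $b\geq3$. By the definition of $\mu$,
\[
M=C^{\binom a2}\tau.
\]
We have $N^2p=\omega(M)$. For $b=2$ this holds because $a\geq3$, and for $b\geq3$ because $\mu>(b+1)/2$. The function $j\mapsto j-\binom j2/\mu$ is concave, so $N^jp^{\binom j2}=\omega(M)$ for all $2\leq j<a$. Hence the expected number of ordered pairs of distinct copies of $K_a$ that share an edge is
\begin{equation}\label{eq:Delta}
O\bigg(\sum_{2\leq j<a}\frac{M^2}{N^jp^{\binom j2}}\bigg)=o(M).
\end{equation}
Fix $\delta>0$, and let $\mathcal D$ be any family of at least $\delta N^a$ subsets of $[N]$ of size $a$. By \eqref{eq:Delta} and Janson's inequality, for large $N$,
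\begin{equation}\label{eq:janson}
\mathbb P[\text{at most $\delta M/2$ members of $\mathcal D$ span cliques}]\leq e^{-\delta M/16}.
\end{equation}

\medskip\noindent\textbf{Case 2: $b=2$.} Every $K_a$ is red or has a blue edge, so we let $\mathcal F$ consist of all copies of $K_a$. Apply \eqref{eq:janson} to the family of $a$-subsets of a large $W$, with $\delta=\varepsilon^a/(2\cdot a!)$. As $M=C^{\binom a2}N$, a union bound over $W$ gives \eqref{eq:goal} a.a.s.\ when $C$ is large.

\medskip\noindent\textbf{Case 3: $a>b\geq3$.} By Ramsey's theorem and averaging, there is $\delta=\delta(a,b,\varepsilon)>0$ with the following property for large $N$. If a graph on $[N]$ has at most $\delta N^b$ copies of $K_b$, then every large $W$ contains at least $\delta N^a$ independent $a$-sets of this graph.

Take $D$ and $f$ from Theorem~\ref{thm:containers}. Call a graph $T$ on $[N]$ a \emph{fingerprint} if $e(T)\leq D\tau$ and $f(T)$ has at most $\delta N^b$ copies of $K_b$.

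Say that a graph $T$ on $[N]$ is \emph{covered} if there are pairwise edge-disjoint copies of $K_a$ in $G_{N,p}$, one for each edge of $T$ and containing that edge. This is an increasing event, and
\begin{equation}\label{eq:covered}
\mathbb P[T\text{ is covered}]\leq\big(N^{a-2}p^{\binom a2}\big)^{e(T)}=(M/N^2)^{e(T)}.
\end{equation}

\begin{claim}\label{claim:container}
If $C$ is large enough, then a.a.s.\ the following holds for every covered fingerprint $T$ and every large $W$. More than $\delta M/2$ copies of $K_a$ in $G_{N,p}[W]$ are edge-disjoint from $f(T)$.
\end{claim}

\begin{proof}
Fix $T$ and $W$. Having at most $\delta M/2$ such copies is a decreasing event. By \eqref{eq:janson} and the choice of $\delta$, it has probability at most $e^{-\delta M/16}$. Using Harris's inequality and \eqref{eq:covered}, and taking $C$ large enough that $D\tau\leq M$, we see that the claim fails with probability at most
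\[
2^Ne^{-\delta M/16}\sum_{m\leq D\tau}\binom{N^2}{m}\Big(\frac M{N^2}\Big)^m\leq2^Ne^{-\delta M/16}(D\tau+1)\Big(\frac{eM}{D\tau}\Big)^{D\tau}.
\]
We have $N=o(\tau)$ and $M=C^{\binom a2}\tau$, while $D$ and $\delta$ do not depend on $C$. So the right-hand side is $o(1)$ when $C$ is large.
\end{proof}

Call a copy of $K_a$ \emph{isolated} if it shares no edge with another copy. By \eqref{eq:Delta} and Markov's inequality, a.a.s.\ at most $\delta M/6$ copies are not isolated.

A covered copy of $K_b$ is the centre of a flower with $K_a$ petals. By \eqref{eq:covered}, the expected number of covered copies of $K_b$ is at most
\[
N^b(M/N^2)^{\binom b2}=C^{\binom a2\binom b2}\tau=O(M).
\]
So with probability at least $1-\eta/4$ there are at most $K'M$ of them, for a suitable constant $K'$. Assume that these two bounds and the conclusion of Claim~\ref{claim:container} hold. All of our assumptions together fail with probability at most $\eta/2+o(1)$.

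Now fix a colouring. From each isolated copy of $K_a$ that is not entirely red, choose one blue edge, and let $B$ be the graph formed by the chosen edges. Distinct copies have distinct chosen edges, and every subgraph of $B$ is covered. Let $\mathcal F$ consist of the red copies of $K_a$ and the copies of $K_b$ in $B$. Then $|\mathcal F|\leq(4/\eta+K')M$.

Let $W$ be large. Obtain a $K_b$-free graph $B_W$ from $B[W]$ by deleting one edge from each copy of $K_b$. By Theorem~\ref{thm:containers}, there is a fingerprint $T$ with $T\subseteq B_W\subseteq f(T)$, and $T$ is covered. So by Claim~\ref{claim:container}, more than $\delta M/2$ copies of $K_a$ inside $W$ have no edge in $B_W$.

At least $\delta M/3$ of these copies are isolated. Each of them is either entirely red, or its chosen edge was deleted when we formed $B_W$. The number of deleted edges is at most the number of copies of $K_b$ in $B[W]$. Hence $W$ contains at least $\delta M/3$ members of $\mathcal F$, and \eqref{eq:goal} holds.\qed

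\section{Concluding remarks}\label{sec:conclusion}

For $d\leq1/2$, Theorem~\ref{thm:k4} removes the last gap in the problem of Krivelevich, Sudakov and Tetali for pairs of cliques. For each $k\geq3$, Theorem~\ref{thm:main} covers all but finitely many pairs in the range $k+2\leq\ell\leq2k$. We have not determined the threshold for the pairs with $\ell\leq t\leq2\ell-2$, and we have not considered $\ell\leq k+1$.

The lower bound on $t$ is used in (R1)--(R3), which guarantee large red cliques in every class. For smaller $t$, the poles may avoid these cliques by containing large blue ones. It may then pay to colour red between a pole and a set of linear size, so a wider notion of template seems to be needed. It would be interesting to find the right one.

Finally, we have worked with the usual $o(\cdot)$ and $\omega(\cdot)$ notion of threshold. We do not know whether the transition in Theorem~\ref{thm:k4} is sharp.

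\begin{thebibliography}{99}

\bibitem{bms} J.~Balogh, R.~Morris and W.~Samotij, Independent sets in hypergraphs, \emph{J. Amer. Math. Soc.} \textbf{28} (2015), 669--709.

\bibitem{bfm} T.~Bohman, A.~Frieze and R.~Martin, How many random edges make a dense graph Hamiltonian?, \emph{Random Structures Algorithms} \textbf{22} (2003), 33--42.

\bibitem{bhh} C.~Bowtell, R.~Hancock and J.~Hyde, Proof of the Kohayakawa--Kreuter conjecture for the majority of cases, arXiv:2307.16760.

\bibitem{cfh} A.~Calbet, V.~Falgas-Ravry and J.~Hyde, The threshold for the asymmetric vertex-Ramsey property in randomly perturbed graphs, arXiv:2606.30548.

\bibitem{cmsw} M.~Christoph, A.~Martinsson, R.~Steiner and Y.~Wigderson, Resolution of the Kohayakawa--Kreuter conjecture, \emph{Proc. Lond. Math. Soc.} \textbf{130} (2025).

\bibitem{dmt} S.~Das, P.~Morris and A.~Treglown, Vertex Ramsey properties of randomly perturbed graphs, \emph{Random Structures Algorithms} \textbf{57} (2020), 983--1006.

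\bibitem{dt} S.~Das and A.~Treglown, Ramsey properties of randomly perturbed graphs: cliques and cycles, \emph{Combin. Probab. Comput.} \textbf{29} (2020), 830--867.

\bibitem{es} P.~Erd\H os and M.~Simonovits, Supersaturated graphs and hypergraphs, \emph{Combinatorica} \textbf{3} (1983), 181--192.

\bibitem{gnpsst} L.~Gugelmann, R.~Nenadov, Y.~Person, N.~\v Skori\'c, A.~Steger and H.~Thomas, Symmetric and asymmetric Ramsey properties in random hypergraphs, \emph{Forum Math. Sigma} \textbf{5} (2017).

\bibitem{h} J.~Hyde, Towards the $0$-statement of the Kohayakawa--Kreuter conjecture, \emph{Combin. Probab. Comput.} \textbf{32} (2023), 225--268.

\bibitem{jlr} S.~Janson, T.~\L uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{kk} Y.~Kohayakawa and B.~Kreuter, Threshold functions for asymmetric Ramsey properties involving cycles, \emph{Random Structures Algorithms} \textbf{11} (1997), 245--276.

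\bibitem{kreuter} B.~Kreuter, Threshold functions for asymmetric Ramsey properties with respect to vertex colorings, \emph{Random Structures Algorithms} \textbf{9} (1996), 335--348.

\bibitem{kst} M.~Krivelevich, B.~Sudakov and P.~Tetali, On smoothed analysis in dense graphs and formulas, \emph{Random Structures Algorithms} \textbf{29} (2006), 180--193.

\bibitem{ksw} E.~Kuperwasser, W.~Samotij and Y.~Wigderson, On the Kohayakawa--Kreuter conjecture, \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{178} (2025).

\bibitem{msss} M.~Marciniszyn, J.~Skokan, R.~Sp\"ohel and A.~Steger, Asymmetric Ramsey properties of random graphs involving cliques, \emph{Random Structures Algorithms} \textbf{34} (2009), 419--453.

\bibitem{mns} F.~Mousset, R.~Nenadov and W.~Samotij, Towards the Kohayakawa--Kreuter conjecture on asymmetric Ramsey properties, \emph{Combin. Probab. Comput.} \textbf{29} (2020), 943--955.

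\bibitem{ns} R.~Nenadov and A.~Steger, A short proof of the random Ramsey theorem, \emph{Combin. Probab. Comput.} \textbf{25} (2016), 130--144.

\bibitem{p} E.~Powierski, Ramsey properties of randomly perturbed dense graphs, arXiv:1902.02197.

\bibitem{rr1} V.~R\"odl and A.~Ruci\'nski, Lower bounds on probability thresholds for Ramsey properties, in \emph{Combinatorics, Paul Erd\H os is Eighty, Vol.~1}, J\'anos Bolyai Math. Soc., 1993, 317--346.

\bibitem{rr2} V.~R\"odl and A.~Ruci\'nski, Threshold functions for Ramsey properties, \emph{J. Amer. Math. Soc.} \textbf{8} (1995), 917--942.

\bibitem{st} D.~Saxton and A.~Thomason, Hypergraph containers, \emph{Invent. Math.} \textbf{201} (2015), 925--992.

\end{thebibliography}

\end{document}
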